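\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\G}{\mathbb G}
\newcommand{\Gh}{\widehat{\mathbb G}}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\T}{\mathcal T}
\newcommand{\nn}{\mathfrak n}
\newcommand{\SU}{\mathrm{SU}_\mu(2)}
\newcommand{\HS}{\mathtt{HS}}
\newcommand{\op}{\mathtt{op}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\diag}{diag}

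\begin{document}

\title[Fourier multipliers without a trace]{Paley inequalities and $L^p$--$L^q$ Fourier multipliers on quantum groups without a trace}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove H\"ormander's weak-type criterion for the $L^p$--$L^q$ boundedness of Fourier multipliers on every locally compact quantum group. It holds for each of Kosaki's embeddings, with a constant depending only on $p$ and $q$. Earlier proofs needed tracial Haar weights. On compact quantum groups we obtain a stronger criterion, in which the weak-type condition is imposed on one spectral block of the modular matrices at a time. On the quantum $\mathrm{SU}(2)$ our conditions are necessary and sufficient for central multipliers. We also show that the usual Paley inequality, on which H\"ormander's argument rests, fails on this quantum group.
\end{abstract}

\maketitle

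\section{Introduction}

Throughout the paper
\begin{equation}\label{EQ:range}
1<p\le 2\le q<\infty,\qquad \frac1r=\frac1p-\frac1q>0 .
\end{equation}
In \cite{Hor} H\"ormander showed that a Fourier multiplier $A$ on $\RR^n$ with symbol $\sigma$ satisfies
\begin{equation}\label{EQ:Hormander}
\|A\|_{L^p\to L^q}\lesssim \sup_{t>0}\,t\,\big|\{|\sigma|>t\}\big|^{1/r}.
\end{equation}
With the $L^r$-norm of $\sigma$ on the right this would follow at once from the Hausdorff--Young inequality. The weak norm admits the critical symbol $|\xi|^{-n/r}$, so that \eqref{EQ:Hormander} contains the Sobolev embedding theorem in this range of exponents.

The estimate was carried over to compact homogeneous manifolds in \cite{ANR} and to unimodular groups in \cite{AR}. For a compact quantum group $\G$, Akylzhanov, Majid and Ruzhansky \cite[Theorem 4.4]{AMR} gave the bound
\begin{equation}\label{EQ:AMR}
\|A\|_{L^p(\G)\to L^q(\G)}\lesssim\sup_{t>0}\,t\Big(\sum_{\|\sigma(\pi)\|_{\op}>t}d_\pi n_\pi\Big)^{1/r},
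\end{equation}
where $n_\pi$ and $d_\pi$ are the classical and quantum dimensions of $\pi$. They derived it from the Paley inequality \cite[Theorem 3.1]{AMR}
\begin{equation}\label{EQ:oldPaley}
\sum_\pi d_\pi n_\pi\Big(\frac{\|\widehat f(\pi)\|_{\HS}}{\sqrt{n_\pi}}\Big)^p\phi(\pi)^{2-p}
\lesssim\Big(\sup_{t>0}\,t\sum_{\phi(\pi)\ge t}d_\pi n_\pi\Big)^{2-p}\|f\|_p^p .
\end{equation}
Youn \cite{You1} also proved a Paley inequality for compact quantum groups of Kac type. Zhang \cite{Zha} then established \eqref{EQ:Hormander} on locally compact quantum groups whose left Haar weight and dual left Haar weight are both traces. A version for semifinite algebras is given in \cite{RT}.

These proofs depend on real interpolation of $L^p$-spaces, and without a trace the real method does not in general reproduce the $L^p$-spaces \cite{PX}. The 2017 preprint of \cite{AMR}, whose numbering we follow, states \eqref{EQ:AMR} and \eqref{EQ:oldPaley} for all compact quantum groups, but its use of the Marcinkiewicz theorem is justified only in the Kac case. It is as a result for Kac type that the published paper is quoted in \cite{Zha}. We shall see that \eqref{EQ:oldPaley} is in fact false on the quantum $\mathrm{SU}(2)$. What is available in general is the Hausdorff--Young inequality of Cooney \cite{Coo} and Caspers \cite{Cas}, with its twisted forms due to Youn \cite{You2} and to Wu and Yang \cite{WY}. Together with H\"older's inequality these lead to conditions of strong type on the symbol. As far as we know, the weak-type theorem has remained open without traces.

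Here we prove it with no hypothesis on the quantum group. If $D$ is the density of the left Haar weight, each $\theta\in[0,1]$ gives a scale of norms $\|D^{\theta/p}fD^{(1-\theta)/p}\|_p$, as in \cite{Kos}. We match it with a weight $w_\theta$ lying between the left and right Haar weights of the dual. For a normal multiplier our main result, Theorem \ref{THM:main}, reads
\begin{equation}\label{EQ:intro-main}
\|A\|_{L^p(\G)\to L^q(\G)}\le C_{p,q}\,\sup_{t>0}\,t\;w_\theta\big(1_{(t,\infty)}(|A|)\big)^{1/r},
\end{equation}
where $C_{p,q}$ depends neither on $\G$ nor on $\theta$. For a general multiplier both $|A|$ and $|A^*|$ appear. When $\G$ is compact and $\theta=\frac12$, this gives \eqref{EQ:AMR} without the Kac assumption, provided $\sigma(\pi)$ is read as the matrix of $A$ on $L^2$.

The paper is arranged as follows. Section 2 fixes notation. In Section 3 we prove a quadratic Paley inequality, replacing interpolation by an almost orthogonality argument in two parameters, height and modular frequency. Section 4 deduces \eqref{EQ:intro-main}. In Section 5 we improve the result for compact quantum groups. For instance, if the symbol commutes with the modular matrices $Q^\pi$, then
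\begin{equation}\label{EQ:intro-block}
\|A\|_{L^p(\G)\to L^q(\G)}\lesssim\sup_{k\in\ZZ}\,\sup_{t>0}\,t\Big(\sum_{\|\sigma(\pi)\|_{\op}>t}d_\pi n_{\pi,k}\Big)^{1/r},\qquad \theta=\tfrac12,
\end{equation}
where $n_{\pi,k}$ counts only the eigenvalues of $Q^\pi$ in $[e^k,e^{k+1})$. Finally, Section 6 shows that on the quantum $\mathrm{SU}(2)$ these theorems give the norm of every central multiplier up to constants. It follows that \eqref{EQ:AMR} fails there for each $\theta\ne\frac12$ and loses an unbounded factor for $\theta=\frac12$. The counterexample to \eqref{EQ:oldPaley} is in the same section.

\section{Preliminaries}

In Sections 2--5, the constants implied by $\lesssim$ depend only on the exponents $p$ and $q$.

Let $\M$ be a von Neumann algebra with a normal semifinite faithful weight $\varphi$ and GNS map $\Lambda\colon\nn_\varphi\to H$. We write $J$, $\nabla$, $\sigma^\varphi$ for the modular data \cite{Tak} and put $K=\log\nabla$. The Tomita algebra $\T$ consists of the entire elements $x$ with $\sigma^\varphi_z(x)\in\nn_\varphi\cap\nn_\varphi^*$ for all $z$. The span of products of two such elements is denoted by $\T^2$.

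We use the spatial $L^p$-spaces, with $D$ the spatial derivative of $\varphi$, and all products are understood to be closed. Besides H\"older's inequality and duality, we need the following standard facts \cite{Hil,Ter,Cas}. For $x\in\T$ and $0\le c\le\frac12$ we have $xD^c\in L^{1/c}$ and
\begin{equation}\label{EQ:convex}
\|xD^c\|_{1/c}\le\|x\|_\infty^{1-2c}\,\|\Lambda(x)\|^{2c}.
\end{equation}
The map $xD^{1/2}\mapsto\Lambda(x)$ identifies $L^2$ with $H$. For real $a,b$ with $0\le a+b\le\frac12$ we set
\[
D^axD^b=\sigma^\varphi_{-ia}(x)D^{a+b},\qquad \|x\|_{(a,b)}=\|D^axD^b\|_{1/(a+b)} .
\]
Then $(D^axD^b)^*=D^bx^*D^a$, and a product $(D^axD^b)(D^{b'}yD^{a'})$ depends on $b,b'$ only through $b+b'$. For $x\in\T^2$ one may take $0\le a+b\le1$.

Given $\theta\in[0,1]$, we write
\[
\iota_p(x)=D^{\theta/p}xD^{(1-\theta)/p},\qquad \|x\|_{p,\theta}=\|\iota_p(x)\|_p .
\]
Thus $\iota_2(x)=\nabla^{\theta/2}\Lambda(x)$. The space $\iota_p(\T^2)$ is dense in $L^p$ for finite $p$. For $x\in\T$, $f\in\T^2$ and $1<p\le2$ we have
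\begin{equation}\label{EQ:pairing}
|\langle\iota_2x,\iota_2f\rangle|=\big|\tr\big(\iota_p(f)^*\iota_{p'}(x)\big)\big|\le\|x\|_{p',\theta}\|f\|_{p,\theta}.
\end{equation}

For $\eta\in H$ put $|\eta|_\flat=\|x\|_\infty$ if $\eta=\Lambda(x)$, and $|\eta|_\flat=\infty$ if there is no such $x$. Since $\Lambda$ is closed, $|\sum\eta_k|_\flat\le\sum|\eta_k|_\flat$ for every series converging in $H$. Write $F\in C_c^\infty(\RR)$ as $F(v)=\int\check F(t)e^{itv}dt$. Then $F(\theta K)\Lambda(x)=\Lambda\big(\int\check F(t)\sigma^\varphi_{\theta t}(x)dt\big)$, so that
\begin{equation}\label{EQ:flat1}
|F(\theta K)\eta|_\flat\le\|\check F\|_1\,|\eta|_\flat .
\end{equation}
If $\Lambda(x)$ has compact spectral support with respect to $K$, then $x\in\T$ and $J\nabla^{1/2}\Lambda(x)=\Lambda(x^*)$. For $\theta>0$ we have $\nabla^{-1/2}F(\theta K)=J\nabla^{1/2}\overline F(-\theta K)J$, and therefore
\begin{equation}\label{EQ:flat2}
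|\nabla^{-1/2}F(\theta K)\eta|_\flat\le\|\check F\|_1\,|J\eta|_\flat .
\end{equation}
We recall that $\|\check F\|_1\lesssim\|F\|_\infty+\|F'\|_\infty$ when $F$ is supported in an interval of length $4$.

Now let $\G=(\M,\Delta)$ be a locally compact quantum group \cite{KV1,KV2} with left Haar weight $\varphi$. Its dual acts on $H$ and has the data $\widehat\M,\widehat W,\hat\varphi,\hat\psi,\hat\Lambda,\hat J$ and the modular element $\hat\delta$. By the construction of the dual weight and biduality, the following holds. If $\omega\in\widehat\M_*$ and $\eta\in H$ satisfy $\omega(b^*)=\langle\eta,\hat\Lambda(b)\rangle$ for all $b\in\nn_{\hat\varphi}$, then
\begin{equation}\label{EQ:bidual}
\eta=\Lambda\big((\omega\otimes\id)(\widehat W)\big),\qquad\text{and so}\qquad|\eta|_\flat\le\|\omega\|.
\end{equation}

The bounded operators on $H$ which commute with left translations form the algebra $\N=\widehat\M'=\hat J\widehat\M\hat J$. We transport the dual data to $\N$ by
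\[
w_0(y)=\hat\varphi(\hat Jy\hat J),\qquad w_1(y)=\hat\psi(\hat Jy\hat J),\qquad\rho=\hat J\hat\delta\hat J .
\]
There is a number $\kappa>0$ with $\sigma^{w_0}_t(\rho)=\kappa^t\rho$, and $w_1=w_0(\rho^{1/2}\cdot\rho^{1/2})$ in the sense of Vaes \cite{Vae}.

\begin{defn}
For $0\le\theta\le1$ we denote by $w_\theta$ the weight $w_0(\rho^{\theta/2}\cdot\rho^{\theta/2})$ on $\N$ given by the construction of \cite{Vae}.
\end{defn}

For $\theta=\frac12$, compare the middle Haar weight of \cite{GHN}. By \cite[Sections 1, 2, 4 and Proposition 5.1]{Vae} and the chain rule for cocycles, $\sigma^{w_\theta}_t(\rho)=\kappa^t\rho$, and $w_{\theta'}$ is obtained from $w_\theta$ and $\rho^{\theta'-\theta}$ by the same construction. In particular, for $y\in\N$,
\begin{equation}\label{EQ:change}
w_{\theta'}(y^*y)=w_\theta(z^*z)\quad\text{if } y\rho^{(\theta'-\theta)/2}\text{ is bounded with closure }z\in\nn_{w_\theta}.
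\end{equation}
The unitary antipode $y\mapsto Jy^*J$ of the dual exchanges $\hat\varphi$ with $\hat\psi$ and inverts $\hat\delta$. Moreover $J$ and $\hat J$ commute up to a scalar \cite{KV2}. Hence
\begin{equation}\label{EQ:flip}
J\N J=\N,\qquad w_\theta(JyJ)=w_{1-\theta}(y),\quad y\in\N_+.
\end{equation}

The next lemma is the Cauchy--Schwarz estimate for a convolution.

\begin{lem}\label{LEM:CS}
Let $T\in\N$ and $\xi\in H$. Whenever the weight on the right is finite,
\[
|T\xi|_\flat\le w_0(TT^*)^{1/2}\|\xi\|,\qquad|JT\xi|_\flat\le w_1(TT^*)^{1/2}\|\xi\|.
\]
\end{lem}

\begin{proof}[Proof of Lemma \ref{LEM:CS}]
Write $T^*=\hat Ja\hat J$ with $a\in\widehat\M$, so that $\hat\varphi(a^*a)=w_0(TT^*)$. For $b\in\nn_{\hat\varphi}$ we have $\hat Ja\hat J\hat\Lambda(b)=b\hat J\hat\Lambda(a)$. Thus $\langle T\xi,\hat\Lambda(b)\rangle=\langle b^*\xi,\hat J\hat\Lambda(a)\rangle$, and \eqref{EQ:bidual} gives the first bound. The second is the first one applied to $JTJ$ and $J\xi$, in view of \eqref{EQ:flip}.
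\end{proof}

\section{Paley-type inequalities}

For a closed densely defined operator $A$ affiliated with $\N$ and $0<s<\infty$ we set
\[
[A]_{s,\theta}=\sup_{t>0}\,t\;w_\theta\big(1_{(t,\infty)}(|A|)\big)^{1/s}.
\]

\begin{thm}[Quadratic Paley inequality]\label{THM:Paley}
Let $\G$ be a locally compact quantum group, $0\le\theta\le1$, $1<p<2$ and $\frac1s=\frac1p-\frac12$. Let $T_l\in\N$, $l\in\ZZ$, be positive contractions with $w_\theta(T_l^2)\le e^l$. Then for all $f\in\T^2$
\begin{equation}\label{EQ:Paley1}
\sum_{l\in\ZZ}e^{-2l/s}\|T_l\,\iota_2f\|^2\lesssim\|f\|_{p,\theta}^2 .
\end{equation}
In particular, if $B$ is positive, self-adjoint and affiliated with $\N$, and $[B]_{s,\theta}<\infty$, then $\iota_2f\in\Dom B$ and
\begin{equation}\label{EQ:Paley2}
\|B\,\iota_2f\|\lesssim[B]_{s,\theta}\,\|f\|_{p,\theta}.
\end{equation}
\end{thm}

The proof has two parts. Proposition \ref{PROP:atoms} adds up in $L^q$ elements of prescribed height and modular frequency, and holds in any von Neumann algebra. Proposition \ref{PROP:square} splits the output of a multiplier into such elements. Decompositions along the spectrum of the density were used for interpolation problems in \cite{JP,RX}. We begin with a lemma in the spirit of Cotlar's almost orthogonality principle.

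\begin{lem}\label{LEM:orth}
Let $a,b\in\RR$ and $h\ge0$ satisfy $h\le a+b\le\frac12-h$, and let $\lambda>0$ and $\varepsilon\in\RR\setminus\{0\}$. Let $(y_n)_{n\in\ZZ}$ be a finitely supported family in $\T$ such that, for all $n$ and both signs,
\[
\|y_n\|_{(a,b\pm h)}\le\lambda^{\pm1}e^{\pm\varepsilon n}c_n .
\]
Then $\|\sum y_n\|_{(a,b)}^2\le C_\varepsilon\sum c_n^2$, where $C_\varepsilon=\sum_{n\in\ZZ}e^{-|\varepsilon n|}$. The same is true if the hypothesis is made on $\|y_n\|_{(a\pm h,b)}$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{LEM:orth}]
Put $Y_n=D^ay_nD^b$ and $u=1/(a+b)\ge2$. For either sign,
\[
Y_nY_{n'}^*=(D^ay_nD^{b\pm h})(D^ay_{n'}D^{b\mp h})^* .
\]
H\"older's inequality with the better sign gives $\|Y_nY_{n'}^*\|_{u/2}\le e^{-|\varepsilon(n-n')|}c_nc_{n'}$. Hence
\[
\Big\|\sum_nY_n\Big\|_u^2\le\sum_{n,n'}\|Y_nY_{n'}^*\|_{u/2}\le C_\varepsilon\sum_nc_n^2 .
\]
The last assertion follows by taking adjoints.
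\end{proof}

\begin{prop}\label{PROP:atoms}
Let $0\le\theta\le1$ and $2<q<\infty$. Let $(x_{lm})_{l,m\in\ZZ}$ be a finitely supported family in $\T$. Suppose that $\Lambda(x_{lm})$ lies in the range of $1_{[m-1,m+1]}(\theta K)$ and that
\[
\|x_{lm}\|_{2,\theta}\le c_{lm},\qquad\|x_{lm}\|_\infty\le e^{l/2}c_{lm}.
\]
Then
\[
\Big\|\sum_{l,m}e^{l(\frac1q-\frac12)}x_{lm}\Big\|_{q,\theta}^2\lesssim\sum_{l,m}c_{lm}^2 .
\]
\end{prop}

\begin{proof}[Proof of Proposition \ref{PROP:atoms}]
For $0\le\alpha\le1$ and $0\le\gamma\le\frac12$ write $|x|_{\alpha,\gamma}=\|x\|_{(\theta\alpha,\gamma-\theta\alpha)}$. The norm to be estimated is $|\cdot|_{1/q,1/q}$.

Fix $\tilde\chi\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$. By \eqref{EQ:flat1} with $F(v)=e^{\alpha v}\tilde\chi(v-m)$, and by the spectral theorem,
\[
\|\sigma^\varphi_{-i\theta\alpha}(x_{lm})\|_\infty\lesssim e^{\alpha m+l/2}c_{lm},\qquad
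\|\Lambda(\sigma^\varphi_{-i\theta\alpha}(x_{lm}))\|\lesssim e^{\alpha m-m/2}c_{lm}.
\]
Put $z_{lm}=e^{l(1/q-1/2)}x_{lm}$ and $n=l+m$. Then \eqref{EQ:convex} yields
\begin{equation}\label{EQ:atom}
|z_{lm}|_{\alpha,\gamma}\lesssim e^{(\alpha-1/q)m}\,e^{-(\gamma-1/q)n}\,c_{lm}.
\end{equation}

Let $\varepsilon=\frac13\min(\frac1q,\frac12-\frac1q)$, $y_n=\sum_mz_{n-m,m}$ and $c_n^2=\sum_mc_{n-m,m}^2$. Fix $n$ and $\gamma\in\{\frac1q-\varepsilon,\frac1q+\varepsilon\}$, and put $a=\theta/q$, $b=\gamma-a$. By \eqref{EQ:atom},
\[
\|z_{n-m,m}\|_{(a\pm\theta\varepsilon,b)}=|z_{n-m,m}|_{1/q\pm\varepsilon,\,\gamma\pm\theta\varepsilon}
\lesssim(e^{-\theta\varepsilon n})^{\pm1}e^{\pm\varepsilon m}\,e^{-(\gamma-1/q)n}c_{n-m,m}.
\]
The second form of Lemma \ref{LEM:orth}, applied to the sum over $m$ with $h=\theta\varepsilon$, gives $|y_n|_{1/q,\gamma}\lesssim e^{-(\gamma-1/q)n}c_n$. For our two values of $\gamma$ this says that
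\[
\|y_n\|_{(\theta/q,\,(1-\theta)/q\pm\varepsilon)}\lesssim e^{\mp\varepsilon n}c_n .
\]
The first form of Lemma \ref{LEM:orth}, applied to the sum over $n$ with $h=\varepsilon$, gives the result.
\end{proof}

Fix $\chi\in C_c^\infty(-1,1)$ with $0\le\chi\le1$ and $\sum_{m\in\ZZ}\chi(\cdot-m)=1$. Note that $\chi(0)=1$.

\begin{prop}\label{PROP:square}
Let $0<\theta\le\frac12$, $\xi\in H$, and let $T\in\N$ satisfy $w_\theta(TT^*)<\infty$. Then there are $x_m\in\T$ with $\iota_2x_m=\chi(\theta K-m)T\xi$, and
\[
\sum_{m\in\ZZ}\|x_m\|_\infty^2\le C\,w_\theta(TT^*)\|\xi\|^2
\]
with an absolute constant $C$.
\end{prop}

\begin{proof}[Proof of Proposition \ref{PROP:square}]
\emph{Step 1: localisation in $\rho$.} For $k\in\ZZ$ consider the entire functions
\[
G_k(u)=\frac1{\sqrt\pi}\int_{k/\theta}^{(k+1)/\theta}e^{-(u-v)^2}dv .
\]
They are positive on $\RR$, their sum is $1$ on $\C$, and $\sum_k|G_k|$ is bounded on horizontal strips. Completing the square, we find for real $u$ and real $c$ with $|c|\le\frac12$ that
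\begin{equation}\label{EQ:gauss}
e^{cu}G_k(u)\le2e^{(ck+|c|)/\theta}\,G_k(u-c/2).
\end{equation}
Put $g_k=G_k(\log\rho-\frac i2\log\kappa)\in\N$ and $T_k=g_k^*T$. Then $\sum_kT_k=T$ strongly.

For $j\in\{0,1\}$ let $c_j=(j-\theta)/2$ and $b_{jk}=\rho^{c_j}g_k$. The function $e^{c_ju}G_k(u)$ is bounded on horizontal strips, and $\sigma_t^{w_\theta}$ translates $\log\rho$ by $t\log\kappa$. So $b_{jk}$ is bounded and entire for $\sigma^{w_\theta}$, and $\sigma^{w_\theta}_{i/2}(b_{jk})$ equals $\rho^{c_j}G_k(\log\rho)$ times a scalar of modulus one.

Let $\Lambda_\theta$ and $J_\theta$ be the GNS map and the modular conjugation of $w_\theta$, and let $\zeta=J_\theta\Lambda_\theta(T^*)$. By \eqref{EQ:change} and the identity $\Lambda_\theta(ab)=J_\theta\sigma^{w_\theta}_{i/2}(b)^*J_\theta\Lambda_\theta(a)$,
\[
w_j(T_kT_k^*)^{1/2}=\|\Lambda_\theta(T^*b_{jk})\|=\|\rho^{c_j}G_k(\log\rho)\zeta\| .
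\]
Set $\beta_k=\max_j\|G_k(\log\rho-c_j/2)\zeta\|$. From \eqref{EQ:gauss} and $\sum_kG_k^2\le1$ on $\RR$ we get
\begin{equation}\label{EQ:beta}
w_j(T_kT_k^*)^{1/2}\le2e^{(c_jk+|c_j|)/\theta}\beta_k,\qquad\sum_k\beta_k^2\le2\|\zeta\|^2=2w_\theta(TT^*).
\end{equation}

\emph{Step 2: localisation in $K$.} Fix $m$ and let $F_j(v)=e^{c_jv/\theta}\chi(v-m)$. Then $\|\check F_j\|_1\le Ce^{(c_jm+2|c_j|)/\theta}$. The vector $\eta_{mk}=\nabla^{-\theta/2}\chi(\theta K-m)T_k\xi$ can be written in two ways,
\[
\eta_{mk}=F_0(\theta K)T_k\xi=\nabla^{-1/2}F_1(\theta K)T_k\xi .
\]
We apply \eqref{EQ:flat1} to the first expression and \eqref{EQ:flat2} to the second. Together with Lemma \ref{LEM:CS} and \eqref{EQ:beta} this gives
\[
|\eta_{mk}|_\flat\le C\,e^{(c_j(m+k)+3|c_j|)/\theta}\beta_k\|\xi\|,\qquad j=0,1 .
\]
For $j=0$ the exponential factor is $e^{3/2}e^{-(m+k)/2}$. Next take the geometric mean of the two bounds with weights $1-2\theta$ and $2\theta$. Since
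\[
(1-2\theta)c_0+2\theta c_1=\tfrac\theta2,\qquad(1-2\theta)|c_0|+2\theta|c_1|\le\tfrac{3\theta}2,
\]
the resulting factor is at most $e^{9/2}e^{(m+k)/2}$. Therefore
\[
|\eta_{mk}|_\flat\le Ce^{-|m+k|/2}\beta_k\|\xi\| .
\]
Summing over $k$, we obtain $\nabla^{-\theta/2}\chi(\theta K-m)T\xi=\Lambda(x_m)$ with
\[
\|x_m\|_\infty\le C\|\xi\|\sum_ke^{-|m+k|/2}\beta_k.
\]
The spectral support of $\Lambda(x_m)$ is compact, so $x_m\in\T$. Young's inequality on $\ZZ$ and \eqref{EQ:beta} finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM:Paley}]
By \eqref{EQ:flip}, replacing $(\theta,f,T_l)$ with $(1-\theta,f^*,JT_lJ)$ changes neither the hypothesis nor the two sides of \eqref{EQ:Paley1}. So we may assume $\theta\le\frac12$. We may also assume that only finitely many $T_l$ are non-zero. Put
\[
\xi_l=e^{-l/s}T_l\,\iota_2f,\qquad S=\sum_l\|\xi_l\|^2,\qquad X=\sum_le^{-l/s}T_l\xi_l .
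\]
Then $S$ is the left side of \eqref{EQ:Paley1}, and $S=\langle X,\iota_2f\rangle$.

Let $R\ge1$. If $\theta>0$, use Proposition \ref{PROP:square} to define $x_{lm}\in\T$ by $\iota_2x_{lm}=\chi(\theta K-m)T_l\xi_l$ for $|m|\le R$. If $\theta=0$, use Lemma \ref{LEM:CS} and \eqref{EQ:flat1} to define $x_{l0}\in\T$ by $\Lambda(x_{l0})=\chi(K/R)T_l\xi_l$. All other $x_{lm}$ are zero. In both cases, uniformly in $R$,
\[
\sum_m\|x_{lm}\|_{2,\theta}^2\le\|\xi_l\|^2,\qquad\sum_m\|x_{lm}\|_\infty^2\lesssim e^l\|\xi_l\|^2 .
\]
We apply Proposition \ref{PROP:atoms} with $q=p'$ and $c_{lm}=\max(\|x_{lm}\|_{2,\theta},e^{-l/2}\|x_{lm}\|_\infty)$. It shows that $x^R=\sum_{l,m}e^{-l/s}x_{lm}$ satisfies $\|x^R\|_{p',\theta}\lesssim S^{1/2}$. As $R\to\infty$ we have $\iota_2x^R\to X$ in $H$. Hence \eqref{EQ:pairing} gives $S\lesssim S^{1/2}\|f\|_{p,\theta}$, which is \eqref{EQ:Paley1}.

For \eqref{EQ:Paley2}, normalise $[B]_{s,\theta}=1$ and let $T_l$ be the spectral projection of $B$ for the interval $(e^{-l/s},e^{-(l-1)/s}]$. Then $w_\theta(T_l)\le e^l$ and $B^2\le e^{2/s}\sum_le^{-2l/s}T_l$, so \eqref{EQ:Paley1} applies.
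\end{proof}

\section{Fourier multipliers on locally compact quantum groups}

\begin{defn}
A left Fourier multiplier on $\G$ is a closed densely defined operator $A$ on $H=L^2(\G)$ affiliated with $\N$.
\end{defn}

Once $\theta$ is fixed, $\iota_p(f)$ and $\iota_2(f)$ represent the same function $f\in\T^2$. Accordingly, we say that a bounded operator $\tilde A\colon L^p\to L^q$ \emph{realises} $A$ if
\[
\tr\big(\iota_{q'}(g)^*\,\tilde A\,\iota_p(f)\big)=\langle A\,\iota_2f,\iota_2g\rangle
\]
for all $f,g\in\T^2$ with $\iota_2f\in\Dom A$. For bounded $A$ this determines $\tilde A$. For unbounded $A$ the proof below provides a canonical choice. We write $\|A\|_{L^p\to L^q}$ for the norm of $\tilde A$.

\begin{thm}\label{THM:main}
Let $\G$ be a locally compact quantum group, let $0\le\theta\le1$, and let $p,q,r$ be as in \eqref{EQ:range}. Put $\beta=r(\frac1p-\frac12)\in[0,1]$. If $A$ is a left Fourier multiplier for which the factors on the right below are finite, then $A$ is realised by a bounded operator from $L^p(\G)$ to $L^q(\G)$, and
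\begin{equation}\label{EQ:main}
\|A\|_{L^p\to L^q}\le C_{p,q}\,[A]_{r,\theta}^{\,\beta}\,[A^*]_{r,\theta}^{\,1-\beta}.
\end{equation}
A factor with exponent zero is omitted. The constant depends only on $p$ and $q$.
\end{thm}

If $A$ is normal, or if $w_\theta$ is a trace, then $[A]_{r,\theta}=[A^*]_{r,\theta}$ and we obtain \eqref{EQ:intro-main}. If $\varphi$ and $\hat\varphi$ are both traces, this is \cite[Theorem 1.3]{Zha}, with the symbol acting on the other side.

\begin{proof}[Proof of Theorem \ref{THM:main}]
Let $A=U|A|$ be the polar decomposition. We have $\beta/r=\frac1p-\frac12$ and $(1-\beta)/r=\frac1{q'}-\frac12$. For $\beta>0$ we also have $[|A|^\beta]_{r/\beta,\theta}=[A]_{r,\theta}^\beta$, and similarly for $A^*$. So for $f,g\in\T^2$, inequality \eqref{EQ:Paley2} gives
\[
\big\||A|^\beta\iota_2f\big\|\lesssim[A]_{r,\theta}^\beta\|f\|_{p,\theta},\qquad
\big\||A^*|^{1-\beta}\iota_2g\big\|\lesssim[A^*]_{r,\theta}^{1-\beta}\|g\|_{q',\theta}.
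\]
The first bound is trivial if $p=2$ and the second if $q=2$. By density and duality, the form
\[
(f,g)\mapsto\big\langle U|A|^\beta\iota_2f,\;|A^*|^{1-\beta}\iota_2g\big\rangle
\]
comes from a unique operator $L^p\to L^q$, whose norm obeys \eqref{EQ:main}. Since $A=|A^*|^{1-\beta}U|A|^\beta$, the form equals $\langle A\iota_2f,\iota_2g\rangle$ whenever $\iota_2f\in\Dom A$.
\end{proof}

\begin{ex}
Let $G$ be any locally compact group, with left Haar measure $dg$ and modular function $\Delta_G$. For $\M=L^\infty(G)$, every $w_\theta$ is the Plancherel weight of the right group von Neumann algebra. So the multiplier theorem of \cite{AR} holds without unimodularity, in the form \eqref{EQ:main}. For $\M=\mathrm{VN}(G)$ we have $\N=L^\infty(G)$, and the condition on the symbol is $\sigma\in L^{r,\infty}(G,\Delta_G^{-\theta}dg)$.
\end{ex}

\section{Fourier multipliers on compact quantum groups}

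Let $\G$ be compact, so that $\varphi$ is the Haar state. We write $\Gh$ for the set of classes of irreducible unitary representations $\pi=[\pi_{ij}]$, and $\C[\G]$ for the span of their coefficients. This space is contained in $\T=\T^2$ and is dense in $L^p$ for finite $p$. Choose bases in which the modular matrices $Q=Q^\pi=\diag(Q_1,\dots,Q_{n_\pi})$ are diagonal, and let $d_\pi=\Tr Q=\Tr Q^{-1}$. By \cite{Wor}, the vectors
\[
\varepsilon^\pi_{ij}=(d_\pi Q_i)^{1/2}\Lambda(\pi_{ij})
\]
form an orthonormal basis of $H$, with $\nabla\varepsilon^\pi_{ij}=Q_iQ_j\varepsilon^\pi_{ij}$, and the matrix $[(Q_i/Q_j)^{1/2}\pi_{ij}^*]$ is unitary.

The algebra $\N$ consists of the bounded matrix sequences $\sigma=(\sigma(\pi))$, acting by $\varepsilon^\pi_{ij}\mapsto\sum_l\varepsilon^\pi_{il}\sigma(\pi)_{lj}$. The usual formulas for the Haar weights of a discrete quantum group give $\rho=Q^{-2}$ and
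\begin{equation}\label{EQ:wcompact}
w_\theta(\sigma)=\sum_{\pi\in\Gh}d_\pi\Tr\big(Q^{1-2\theta}\sigma(\pi)\big).
\end{equation}
A linear map $A$ on $\C[\G]$ with $\Delta A=(\id\otimes A)\Delta$ has the form $A\pi=\pi\sigma_A(\pi)$, by \cite[Theorem 4.3]{AMR}. Through $\iota_2$ it becomes the multiplier on $H$ with matrices
\begin{equation}\label{EQ:symbol}
\sigma(\pi)=Q^{\theta/2}\sigma_A(\pi)Q^{-\theta/2}.
\end{equation}
We call $\sigma$ the symbol of $A$. It coincides with $\sigma_A$ if $\sigma_A$ commutes with $Q$.

For the rest of this section $\theta=\frac12$, and we drop it from the notation. Then $\tau=w_{1/2}=\sum_\pi d_\pi\Tr$ is a trace. Let $a^\downarrow(t)$ be the singular value function of $a$ with respect to $\tau$ \cite{FK}, and put
\[
\|a\|_{u,v}=\Big(\int_0^\infty\big(t^{1/u}a^\downarrow(t)\big)^v\frac{dt}t\Big)^{1/v},\qquad
\|a\|_{u,\infty}=\sup_{t>0}t^{1/u}a^\downarrow(t)=[a]_{u,1/2}.
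\]
Theorem \ref{THM:main} says that $\|A\|_{L^p\to L^q}\lesssim\|\sigma\|_{r,\infty}$. This already implies \eqref{EQ:AMR} on every compact quantum group, for the symbol \eqref{EQ:symbol}. To go further we use the projections
\[
E_k=1_{[e^k,e^{k+1})}(Q)\in\N,\qquad k\in\ZZ .
\]

\begin{thm}\label{THM:block}
Let $\G$ be a compact quantum group and let $A$ be a left Fourier multiplier with symbol $\sigma$. For $1<p<2<q<\infty$ we have
\[
\|A\|_{L^p\to L^q}\lesssim\sup_{j,k\in\ZZ}\|E_j\sigma E_k\|_{r,\infty}.
\]
For $p=2<q$ the same holds with $E_k$ omitted, and for $p<2=q$ with $E_j$ omitted.
\end{thm}

The right side never exceeds $\|\sigma\|_{r,\infty}$. If $\sigma$ commutes with $Q$, it equals $\sup_k\|E_k\sigma\|_{r,\infty}$ in all three cases, and \eqref{EQ:intro-block} follows.

The theorem rests on a block form of the Paley inequality. For a finitely supported matrix sequence $a$, let
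\[
\Phi(a)=\sum_{\pi\in\Gh}d_\pi\sum_{i,j}(Q_i/Q_j)^{1/4}a(\pi)_{ji}\,\pi_{ij}.
\]
Then $\Phi$ is a bijection onto $\C[\G]$, and
\[
\langle\iota_2\Phi(a),\iota_2\Phi(b)\rangle=\tau(b^*a),\qquad A\Phi(a)=\Phi(\sigma a).
\]

\begin{thm}\label{THM:blockPaley}
Let $1<p<2$, $\frac1s=\frac1p-\frac12$ and $f=\Phi(a)$. Then
\begin{equation}\label{EQ:Lorentz}
\|a\|_{p',2}\lesssim\|f\|_p ,
\end{equation}
and for every $n\in\ZZ$
\begin{equation}\label{EQ:blockPaley}
\sum_{k\in\ZZ}\|E_kaE_{k+n}\|_{p',2}^2\lesssim e^{-|n|/s}\|f\|_p^2 .
\end{equation}
\end{thm}

\begin{proof}[Proof of Theorem \ref{THM:blockPaley}]
Norms of matrix sequences are taken with respect to $\tau$. Let $b$ be finitely supported, let $t_0>0$ and put $t_l=e^lt_0$. There are positive contractions $T_l$, supported by the left support of $b$, with
\[
\tau(T_l^2)\le t_l,\qquad\|T_lb\|_2^2=\int_0^{t_l}b^\downarrow(t)^2dt .
\]
Indeed, take $T_l^2$ equal to $1$ on the top eigenspaces of $bb^*$ and to a suitable constant on the next one. Since $t_lb^\downarrow(t_l)^2\le\|T_lb\|_2^2$ and $\frac2{p'}-1=-\frac2s$, we have
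\begin{equation}\label{EQ:discrete}
\|b\|_{p',2}^2\lesssim\sum_{l\in\ZZ}t_l^{-2/s}\|T_lb\|_2^2 .
\end{equation}
With $b=a$ and $t_0=1$, inequality \eqref{EQ:Lorentz} now follows from \eqref{EQ:Paley1}.

For \eqref{EQ:blockPaley} we use the two bounds
\[
\|\Phi(b)\|_\infty\le\|Q^{-1/4}bQ^{1/4}\|_1,\qquad\|\Phi(b)\|_\infty\le\|Q^{1/4}bQ^{-1/4}\|_1,
\]
which are the endpoint cases of Youn's twisted inequality \cite{You2}. The first holds because $\|\sum c_{ji}u_{ij}\|\le\Tr|c|$ for a scalar matrix $c$ and a unitary $[u_{ij}]$. The second is the same estimate for $\Phi(b)^*$ and the unitaries $[(Q_i/Q_j)^{1/2}\pi_{ij}^*]$. They imply
\begin{equation}\label{EQ:offdiag}
\|\Phi(b)\|_\infty\le e^{(1-|n|)/4}\|b\|_1\qquad\text{if } b=E_kbE_{k+n}.
\end{equation}

Fix $n$ and let $a_k=E_kaE_{k+n}$. Choose contractions $T_{lk}$ as above for $b=a_k$ and $t_0=e^{|n|/2}$. Put
\[
\gamma_{lk}=e^{-l/s}\|T_{lk}a_k\|_2,\qquad y_{lk}=e^{-l/s}\Phi(T_{lk}^2a_k).
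\]
Then $\|y_{lk}\|_2\le\gamma_{lk}$. By \eqref{EQ:offdiag} and the Cauchy--Schwarz inequality,
\[
\|y_{lk}\|_\infty\le e^{(1-|n|)/4}\,t_l^{1/2}\gamma_{lk}=e^{1/4}e^{l/2}\gamma_{lk}.
\]
The spectral support of $\Lambda(y_{lk})$ for $K/2$ lies in $[k+\frac n2,k+\frac n2+1]$. This is contained in $[m-1,m+1]$ for $m=k+\lfloor n/2\rfloor+1$, and $k\mapsto m$ is injective. So Proposition \ref{PROP:atoms} applies with $q=p'$. Summing over any finite set of pairs $(l,k)$ and using \eqref{EQ:pairing}, we get
\[
\sum\gamma_{lk}^2=\Big\langle\iota_2\sum e^{-l/s}y_{lk},\,\iota_2f\Big\rangle\lesssim\Big(\sum\gamma_{lk}^2\Big)^{1/2}\|f\|_p .
\]
Thus $\sum_{l,k}\gamma_{lk}^2\lesssim\|f\|_p^2$. By \eqref{EQ:discrete} we have $\|a_k\|_{p',2}^2\lesssim e^{-|n|/s}\sum_l\gamma_{lk}^2$, and \eqref{EQ:blockPaley} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM:block}]
Let $f=\Phi(a)$ and $g=\Phi(b)$, and suppose first that $p<2<q$. We have
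\[
\langle\iota_2Af,\iota_2g\rangle=\tau(b^*\sigma a)=\sum_{m,j,k}\tau\big((E_jbE_m)^*(E_j\sigma E_k)(E_kaE_m)\big).
\]
By \cite[Theorem 4.2]{FK} and the Cauchy--Schwarz inequality,
\[
|\tau(xyz)|\le\int_0^\infty x^\downarrow y^\downarrow z^\downarrow\,dt\le\|x\|_{q,2}\|y\|_{r,\infty}\|z\|_{p',2}.
\]
Put $\alpha_m=\sum_k\|E_kaE_m\|_{p',2}$ and $\beta_m=\sum_j\|E_jbE_m\|_{q,2}$. Then
\[
|\tau(b^*\sigma a)|\le\sup_{j,k}\|E_j\sigma E_k\|_{r,\infty}\sum_m\alpha_m\beta_m .
\]
Minkowski's inequality in $n=m-k$ and \eqref{EQ:blockPaley} give $\|\alpha\|_{\ell^2}\lesssim\|f\|_p$. In the same way $\|\beta\|_{\ell^2}\lesssim\|g\|_{q'}$, and the claim follows by duality.

If $p=2$, we do not insert the projections $E_k$ and take $\alpha_m=\|aE_m\|_2$, so that $\|\alpha\|_{\ell^2}=\|f\|_2$. If $q=2$, we do not insert the $E_j$ and take $\beta_m=\|bE_m\|_2$.
\end{proof}

For the Dirac-like operators considered in \cite{AMR} we obtain a Sobolev inequality at the critical exponent.

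\begin{cor}
Let $\mathcal D\pi_{ij}=\lambda_\pi\pi_{ij}$ with $\lambda_\pi\ne0$. Suppose that for some $C,\nu>0$ we have $\sum_{|\lambda_\pi|\le t}d_\pi n_{\pi,k}\le Ct^\nu$ for all $t>0$ and $k\in\ZZ$. Then
\[
\|f\|_q\lesssim C^{1/r}\big\||\mathcal D|^{\nu(\frac1p-\frac1q)}f\big\|_p,\qquad f\in\C[\G].
\]
\end{cor}

\begin{proof}
Apply \eqref{EQ:intro-block} to $|\mathcal D|^{-\nu/r}$.
\end{proof}

\section{Sharpness on the quantum $\mathrm{SU}(2)$}

Since $q$ is an exponent, we denote the deformation parameter by $\mu\in(0,1)$. Implied constants may now depend also on $\mu$ and $\theta$, and $\simeq$ stands for a two-sided estimate.

We recall the following from \cite{Wor,MMNNU}. The algebra $L^\infty(\SU)$ is $B(\ell^2(\mathbb N_0))\bar\otimes L^\infty(\mathbb T)$, with generators
\[
\alpha e_a=(1-\mu^{2a})^{1/2}e_{a-1},\qquad\gamma e_a=z\mu^ae_a,\qquad z\in\mathbb T .
\]
The Haar state has density $D=(1-\mu^2)\diag(\mu^{2a})$ with respect to the trace $\Tr\otimes\int_{\mathbb T}$. The $L^p$-norms may be computed with this trace and this density. The irreducible representations are $\pi^n$, $n\in\mathbb N_0$. Here $\pi^n$ has dimension $n+1$, its matrix $Q$ has eigenvalues $\mu^{-n},\mu^{-n+2},\dots,\mu^n$, and $d_n\simeq\mu^{-n}$. The coefficients of $\pi^n$ are orthogonal to all polynomials of degree less than $n$ in $\alpha,\alpha^*,\gamma,\gamma^*$. Each diagonal coefficient, or its adjoint, has the form $P(\gamma^*\gamma)\alpha^m$ with $P$ a polynomial of degree $k$ and $m+2k=n$. The extreme diagonal coefficients are $\alpha^n$ and $\alpha^{*n}$.

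\subsection{Central and diagonal multipliers}

\begin{thm}\label{THM:SU}
Let $\G=\SU$ and let $p,q,r$ be as in \eqref{EQ:range}.
\begin{enumerate}
\item If $0\le\theta\le1$ and $A$ has scalar symbol $\sigma(\pi^n)=\sigma_nI$, then
\[
\|A\|_{L^p\to L^q}\simeq\sup_{n\ge0}\,|\sigma_n|\,d_n^{(1+|1-2\theta|)/r}.
\]
\item If $\theta=\frac12$ and all the matrices $\sigma(\pi^n)$ are diagonal, then
\[
\|A\|_{L^p\to L^q}\simeq\sup_{n\ge0}\,\|\sigma(\pi^n)\|_{\op}\,d_n^{1/r}.
\]
\end{enumerate}
\end{thm}

For the projection onto the coefficients of $\pi^n$, the right side of \eqref{EQ:AMR} is $((n+1)d_n)^{1/r}$. So \eqref{EQ:AMR} is false for $\theta\ne\frac12$, and for $\theta=\frac12$ it is too large by the factor $(n+1)^{1/r}$.

\begin{lem}\label{LEM:coeff}
For $1<u<\infty$ we have $\|\pi^n_{jj}\|_{u,\theta}\simeq(d_nQ_j^{1-2\theta})^{-1/u}$, uniformly in $n$ and $j$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{LEM:coeff}]
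Let $x=\pi^n_{jj}$. Since $D^zxD^{-z}=Q_j^{2z}x$, it suffices to treat $\theta=\frac12$. These norms are invariant under adjoints, so we may assume $x=P(\gamma^*\gamma)\alpha^m$. Then $x$ is a weighted shift,
\[
xe_{a+m}=v_aP(\mu^{2a})e_a,\qquad v_a=\prod_{i=1}^m(1-\mu^{2(a+i)})^{1/2}\simeq1 .
\]
Its weights have modulus at most $\|x\|_\infty\le1$. Hence
\begin{equation}\label{EQ:shift}
\|x\|_u^u\le\sum_{a\ge0}\mu^{2a+m}|P(\mu^{2a})|,\qquad|P(\mu^{2a})|\lesssim1 .
\end{equation}
By orthogonality, $\sum_b\mu^{2b}v_b^2P(\mu^{2b})R(\mu^{2b})=0$ for every polynomial $R$ of degree less than $k$. For $0\le a<k$ take
\[
R(y)=\prod_{0\le b<k,\ b\ne a}(1-\mu^{-2b}y).
\]
It vanishes at $\mu^{2b}$ for $b<k$, $b\ne a$, and $|R(\mu^{2b})|\le1$ for $b\ge k$. Moreover
\[
|R(\mu^{2a})|=\prod_{i=1}^a(1-\mu^{2i})\prod_{i=1}^{k-a-1}(\mu^{-2i}-1)\gtrsim\mu^{-(k-a)(k-a-1)} .
\]
Therefore $\mu^{2a}|P(\mu^{2a})|\lesssim\mu^{2k}\mu^{(k-a)(k-a-1)}$ for $a<k$. Inserting this in \eqref{EQ:shift} gives $\|x\|_u^u\lesssim\mu^{2k+m}\simeq d_n^{-1}$. The lower bound follows from the upper bound for $u'$, since $d_n^{-1}=\|x\|_2^2\le\|x\|_u\|x\|_{u'}$.
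\end{proof}

\begin{proof}[Proof of Theorem \ref{THM:SU}]
Testing $A$ on $\pi^n_{jj}$ and using Lemma \ref{LEM:coeff}, we find
\[
\|A\|_{L^p\to L^q}\gtrsim|\sigma(\pi^n)_{jj}|\,(d_nQ_j^{1-2\theta})^{1/r}.
\]
Since $\max_jQ_j^{1-2\theta}\simeq d_n^{|1-2\theta|}$, this gives both lower bounds.

The sequence $V_n=d_n^{1+|1-2\theta|}$ grows geometrically. So if $\|\sigma(\pi^n)\|_{\op}\le V_n^{-1/r}$ for all $n$, then
\[
\sum_{\|\sigma(\pi^n)\|_{\op}>t}V_n\lesssim t^{-r},\qquad t>0 .
\]
For $\theta\ne\frac12$ we have $d_n\Tr Q^{1-2\theta}\simeq V_n$, and the upper bound follows from Theorem \ref{THM:main} and \eqref{EQ:wcompact}. For $\theta=\frac12$ the numbers $n_{\pi,k}$ are bounded in terms of $\mu$, and it follows from \eqref{EQ:intro-block}.
\end{proof}

\subsection{Failure of the usual Paley inequality}

Let $f_\pi$ be the component of $f$ in the span of the coefficients of $\pi$. In \eqref{EQ:oldPaley} the Hilbert--Schmidt norm is normalised by the Plancherel identity, which for a given $\theta$ means $d_\pi\|\widehat f(\pi)\|_{\HS}^2=\|f_\pi\|_{2,\theta}^2$.

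\begin{prop}\label{PROP:fail}
Let $1<p<2$. On $\SU$, inequality \eqref{EQ:oldPaley} fails for every $\theta\in[0,1]$. Moreover, the second index $2$ in \eqref{EQ:Lorentz} cannot be replaced by any $v<2$.
\end{prop}

\begin{proof}[Proof of Proposition \ref{PROP:fail}]
For $\phi(\pi^n)=((n+1)d_n)^{-1}$ the supremum in \eqref{EQ:oldPaley} is finite. So \eqref{EQ:oldPaley} would give
\begin{equation}\label{EQ:false}
\sum_n\big((n+1)d_n\big)^{p/2-1}\|f_{\pi^n}\|_{2,\theta}^p\lesssim\|f\|_{p,\theta}^p .
\end{equation}
Suppose $\theta\ne\frac12$. By Lemma \ref{LEM:coeff}, one of $f=\alpha^n$ and $f=\alpha^{*n}$ satisfies $\|f\|_{2,\theta}\simeq V_n^{1/p-1/2}\|f\|_{p,\theta}$. As $V_n/d_n$ grows exponentially, this contradicts \eqref{EQ:false}.

Now let $\theta=\frac12$ and $f=\sum_{n\le N}c_nd_n^{1/p}\alpha^n$. The entry of $D^{1/2p}fD^{1/2p}$ in position $(a,a+n)$ is $O(\mu^{2a/p}|c_n|)$. The Schatten norm of a single row is its Euclidean norm. Summing over the rows, we obtain
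\[
\|f\|_p\lesssim\|c\|_{\ell^2}.
\]
On the other hand $\|\alpha^n\|_2^2=d_n^{-1}$, so the left side of \eqref{EQ:false} equals $\sum_{n\le N}(n+1)^{p/2-1}|c_n|^p$. With $c_n=(n+1)^{-1/2}$ we would get $\log N\lesssim(\log N)^{p/2}$, which is impossible.

Finally take $c_n=1$ and write $f=\Phi(b)$. For $n\le N$, the matrix $b(\pi^n)$ is $d_n^{-1/p'}$ times a projection of trace $\tau$ equal to $d_n$. Hence $b^\downarrow(t)\ge d_n^{-1/p'}$ for $t<d_n$. This gives $\|b\|_{p',v}\gtrsim N^{1/v}$, while $\|f\|_p\lesssim N^{1/2}$.
\end{proof}

\subsection{Concluding remarks}

The range of $\theta$ in Theorem \ref{THM:main} cannot be enlarged. On $\C[\SU]$ the norms $\|\cdot\|_{p,\theta}$ and the weights \eqref{EQ:wcompact} make sense for all real $\theta$. The elements $\gamma^n$ and $\gamma^{*n}$ commute with $D$, their $L^p$-norms are $\simeq1$, and they are multiples of coefficients in the two extreme columns of $\pi^n$. So the projections onto these two columns have norm $\gtrsim1$ from $L^p$ to $L^q$. One of them has weight $\simeq d_n^{1-|1-2\theta|}$, which tends to zero if $\theta\notin[0,1]$. The restriction $p\le2\le q$ is needed already on $\RR^n$ for any condition on the size of the symbol alone \cite{Hor}.

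For Drinfeld--Jimbo deformations of higher rank the numbers $n_{\pi,k}$ are unbounded. We have not determined whether the analogue of Theorem \ref{THM:SU}(1) holds for them.

\end{document}
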